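\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notn}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{claim}{Claim}
\numberwithin{equation}{section}

\newcommand{\F}{\mathcal{F}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}

\begin{document}

\title{on the length of full serial symmetric basis-exchanges in matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The number of symmetric exchanges needed to interchange two bases of a matroid is studied. Gabow's conjecture puts this number at no more than the rank $r$, but polynomial bounds have been available only for a few structured classes. It is shown that $\binom{r+1}{2}+2r^2\ln h$ exchanges suffice in every matroid represented by an integer matrix in which the absolute values in each column add up to at most $h$. The same bound holds for matrices with cyclotomic or polynomial entries. Quadratic bounds follow for near-regular matroids, for frame matroids over any field, and for generic rigidity matroids in any fixed dimension. The proof is spectral. For an arbitrary matroid, it is shown that $\lfloor\sqrt r\rfloor$ elements of a basis can be moved to a disjoint basis in fewer than $2\sqrt r$ exchanges.
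\end{abstract}
\maketitle

\section{Introduction}
A matroid $M$ on a finite ground set $E$ can be described by its \emph{bases}, the maximal independent subsets of $E$. They all have the same size, the \emph{rank} of $M$, denoted by $r$ throughout. The minimal dependent sets are the \emph{circuits} of $M$. The complements of the bases are the bases of the dual matroid $M^*$, whose circuits are the \emph{cocircuits} of $M$. We abbreviate $X\cup\{x\}$ to $X+x$ and $X\setminus\{x\}$ to $X-x$. If $B$ is a basis and $x\notin B$, then $B+x$ contains exactly one circuit, written $C(x,B)$. A matrix with columns $v_e$ ($e\in E$) \emph{represents} $M$ if the independent sets of $M$ are the index sets of linearly independent columns. Other terms are used as in Oxley~\cite{Oxley}.

Let $A$ and $B$ be bases. Two elements $a\in A\setminus B$ and $b\in B\setminus A$ are \emph{exchangeable} if $A-a+b$ and $B-b+a$ are both bases, and passing to this new pair is a \emph{symmetric exchange}. Every $a\in A\setminus B$ is exchangeable with some $b$ (Brualdi~\cite{Brualdi}). A \emph{serial symmetric exchange} is a sequence of such steps, each applied to the pair left by the previous one. An element may take part in several steps. The number of steps is the \emph{length} of the sequence, and the sequence is \emph{full} if it takes $(A,B)$ to $(B,A)$. Let $\ell(A,B)$ be the least length of a full serial symmetric exchange, with $\ell(A,B)=\infty$ if there is none. Clearly $\ell(A,B)\ge|A\setminus B|$. Whether equality always holds was asked by Gabow~\cite{Gabow} in 1976 and is still unknown. Kotlar~\cite{Kotlar} proposed the following relaxation.

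\medskip
\noindent\textbf{Length Problem:} Is $\ell(A,B)$ finite, and how small an upper bound on it can be guaranteed?
\medskip

Gabow's equality holds for graphic matroids \cite{CM,KUM}, for sparse paving matroids \cite{Bonin} and more generally split matroids \cite{BS}, for strongly base orderable matroids and spikes \cite{BMSw}, and for regular matroids \cite{BMS}. It holds in rank at most 4 \cite{Gabow,KZ}. Kotlar~\cite{Kotlar} proved that $\ell(A,B)\le 6$ in rank 5, where the equality was later confirmed by computer \cite{GMOSY}. Finiteness of $\ell$ is also known in classes where any two pairs of bases with the same multiset union are connected by symmetric exchanges. These include the frame matroids that satisfy a linearity condition (McGuinness~\cite{McG}) and the matroids of rank at most 8 (Ercan~\cite{Ercan}). White conjectured this connectivity for all matroids, but Larson~\cite{Larson} recently gave a counterexample of rank 9. To our knowledge, every published polynomial bound on $\ell$ depends on a structural description of the class concerned, such as Seymour's decomposition in the regular case.

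Here a polynomial bound is obtained with no structural assumption. If $M$ is represented by an integer matrix, and the absolute values in each column add up to at most $h$, then any two bases satisfy
\begin{equation}\label{eq:main}
\ell(A,B)\le\binom{r+1}{2}+2r^2\ln h .
\end{equation}
Thus, for every rational matrix, $\ell(A,B)$ is bounded by a polynomial in the number of bits of the matrix. The entries may also involve roots of unity and indeterminates. This gives polynomial bounds in the rank alone for near-regular matroids, dyadic matroids, frame matroids over any field, and generic rigidity matroids in each fixed dimension. Gabow's problem itself is not settled here. The dependence of (\ref{eq:main}) on $h$ is not removed, and the method does not cover all binary matroids (Remark~\ref{rem:binary}).

The proof combines three classical tools. The first is the Laplace expansion, which underlies the exchange theorems of Greene~\cite{Greene}; determinantal identities in characteristic zero were recently applied to exchange problems by Oki and Schwarcz~\cite{OS}. The second is the commutation relation between the raising and lowering operators of the Boolean lattice (see Proctor~\cite{Proctor}). The third is the use of Chebyshev polynomials to bound distances in graphs, as in Chung, Faber and Manteuffel~\cite{CFM} and van Dam and Haemers~\cite{vDH}. Those bounds need a spectral gap on the whole graph, which is not available here. The point is that a gap does exist for the functions of one parity under interchanging the two bases, and this is enough to bound the distance from $(A,B)$ to $(B,A)$.

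\medskip
Some more terminology is needed. A \emph{block matroid} is a matroid whose ground set $E$ is the union of two disjoint bases. In a block matroid we write $\bar Z=E\setminus Z$. Its \emph{base-cobase graph} $G$ has as vertices the sets $Z$ for which $Z$ and $\bar Z$ are both bases, and two vertices are adjacent if they share $r-1$ elements. Then $\ell(A,\bar A)$ is the distance from $A$ to $\bar A$ in $G$.

Upper bounds on $\ell(A,B)$ reduce to block matroids. Delete the elements outside $A\cup B$, and replace each element of $A\cap B$ by two parallel copies, one for each basis. The rank is unchanged. The two copies of an element never lie in the same basis, so they can only be exchanged with each other. Omitting such steps turns a full serial symmetric exchange in the block matroid into one in $M$.

\medskip
Section~\ref{sec2} describes how products of complementary determinants behave under one exchange, and what this says about the eigenvalues of $G$. In Section~\ref{sec3} these facts are turned into a bound on $\ell(A,B)$ for any complex representation. Section~\ref{sec4} derives (\ref{eq:main}) and the bounds for particular classes. Section~\ref{sec5} treats partial exchanges in an arbitrary matroid.

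\section{The effect of one exchange on determinants}\label{sec2}
In this section $M$ is a block matroid of rank $r\ge2$ on $E=\{1,\dots,2r\}$, with base-cobase graph $G$.

\begin{notn}\label{notn1}
Let $\F_k$ be the space of complex functions on the $k$-subsets of $E$, with the standard inner product. Define $D\colon\F_r\to\F_{r-1}$ and $\tau\colon\F_r\to\F_r$ by
\[
(Dg)(W)=\sum_{e\notin W}g(W+e),\qquad (\tau g)(Z)=(-1)^r g(\bar Z).
\]
A function $g\in\F_r$ is \emph{even} if $\tau g=g$ and \emph{odd} if $\tau g=-g$. Let $\Hs\subseteq\F_r$ consist of the functions that vanish outside the vertex set of $G$.
\end{notn}

Since $\tau$ is a unitary involution, even functions are orthogonal to odd functions.

\begin{prop}\label{prop:even}
If $g\in\F_r$ and $Dg=0$, then $g$ is even.
\end{prop}
\begin{proof}
For $T\subseteq E$ put $s(T)=\sum_{Y\supseteq T}g(Y)$, where $Y$ ranges over $r$-sets. If $|T|<r$, then
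\[
(r-|T|)\,s(T)=\sum_{W\supseteq T,\ |W|=r-1}(Dg)(W)=0,
\]
so $s(T)=0$. The only $r$-set disjoint from an $r$-set $Z$ is $\bar Z$. Hence, by inclusion--exclusion,
\[
g(\bar Z)=\sum_{T\subseteq Z}(-1)^{|T|}s(T)=(-1)^r s(Z)=(-1)^r g(Z).\qedhere
\]
\end{proof}

\begin{prop}\label{prop:gap}
If $g\in\F_r$ is odd, then $\|Dg\|^2\ge2\|g\|^2$.
\end{prop}
\begin{proof}
The adjoint of $D$ is given by $(D^*u)(Z)=\sum_{e\in Z}u(Z-e)$. For $u\in\F_{r-1}$ let $S=\sum u(W)\overline{u(W')}$, summed over the ordered pairs of $(r-1)$-sets with $|W\cap W'|=r-2$. An $(r-1)$-set has $r+1$ supersets of size $r$ and $r-1$ subsets of size $r-2$. Therefore
\[
\|D^*u\|^2=(r+1)\|u\|^2+S,\qquad
\sum_{|T|=r-2}\Bigl|\sum_{W\supset T}u(W)\Bigr|^2=(r-1)\|u\|^2+S.
\]
The second expression is nonnegative, so $\|D^*u\|^2\ge2\|u\|^2$.

By Proposition~\ref{prop:even}, an odd function $g$ is orthogonal to the kernel of $D$. Thus $g=D^*u$ for some $u$, and
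\[
\|g\|^2=\langle Dg,u\rangle\le\|Dg\|\,\|u\|\le\|Dg\|\,\|g\|/\sqrt2 .\qedhere
\]
\end{proof}

Let $L$ be the self-adjoint operator on $\Hs$ whose matrix is $rI$ plus the adjacency matrix of $G$. Every $r$-set has $r$ subsets of size $r-1$. Two distinct vertices of $G$ have one such subset in common if they are adjacent, and none otherwise. Hence
\begin{equation}\label{eq:form}
\langle Lg,g\rangle=\|Dg\|^2\qquad(g\in\Hs).
\end{equation}

\begin{prop}\label{prop:spec}
The operator $L$ has the following properties.
\begin{enumerate}[\upshape(i)]
\item All its eigenvalues lie in $[0,r(r+1)]$.
\item It preserves the space of odd functions in $\Hs$, and its eigenvalues on that space lie in $[2,r(r+1)]$.
\end{enumerate}
\end{prop}
\begin{proof}
The eigenvalues are nonnegative by (\ref{eq:form}). They are at most $r+r^2$ because every vertex of $G$ has degree at most $r^2$. Complementation is an automorphism of $G$, so $\tau$ preserves $\Hs$ and commutes with $L$. Part (ii) now follows from (\ref{eq:form}) and Proposition~\ref{prop:gap}.
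\end{proof}

So far $M$ was an arbitrary block matroid. Suppose now that it is represented by vectors $v_e\in\C^r$. For an $r$-set $Z$ let $[Z]$ be the determinant with columns $v_e$, $e\in Z$, taken in increasing order, and define
\[
f(Z)=(-1)^{\sum_{e\in Z}e}\,[Z]\,[\bar Z].
\]
Then $f(Z)\ne0$ exactly when $Z$ is a vertex of $G$. In particular $f\in\Hs$.

\begin{prop}\label{prop:f}
The function $f$ is even, and $Lf=0$.
\end{prop}
\begin{proof}
Fix an $(r-1)$-set $W$. Let $N$ be the $2r\times2r$ matrix whose column $e$ is $\binom{v_e}{0}$ for $e\in W$ and $\binom{v_e}{v_e}$ for $e\notin W$. Expand $\det N$ along the upper $r$ rows. The term belonging to an $r$-set $Z$ vanishes unless $W\subset Z$, since otherwise the complementary minor has a zero column. Thus $\det N=(-1)^{r(r+1)/2}(Df)(W)$.

On the other hand, subtract the upper half of $N$ from its lower half. The lower $r$ rows are then supported on the $r-1$ columns of $W$, so $\det N=0$. Hence $Df=0$, and $f$ is even by Proposition~\ref{prop:even}. Finally, $L$ is positive semidefinite and $\langle Lf,f\rangle=0$ by (\ref{eq:form}), so $Lf=0$.
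\end{proof}

\section{Full exchanges of polynomial length}\label{sec3}
The results of Section~\ref{sec2} are now used to bound $\ell(A,B)$ in terms of the following parameter of a representation.

\begin{defn}
Let $M$ be represented by vectors in $\C^r$, and let $A$ and $B$ be bases. The \emph{determinant ratio} of $(A,B)$ is
\[
\kappa(A,B)=\max\frac{\bigl|[A']\,[B']\bigr|}{\bigl|[A]\,[B]\bigr|},
\]
where the maximum is over all pairs of bases with $A'\cup B'=A\cup B$ and $A'\cap B'=A\cap B$.
\end{defn}

Note that $\kappa(A,B)\ge1$, and that the reduction to a block matroid described in the introduction does not change it.

\begin{thm}\label{thm:kappa}
If $M$ is represented by vectors in $\C^r$, then any two bases $A$ and $B$ satisfy
\[
\ell(A,B)\le\binom{r+1}{2}+r\ln\kappa(A,B).
\]
\end{thm}
\begin{proof}
The plan is as follows. If $A$ and $B$ are far apart in $G$, then no polynomial of low degree in $L$ can distinguish the even function supported on $\{A,B\}$ from the odd one. However, the even function has a component along the null vector $f$, while the odd function involves only eigenvalues that are at least 2. A Chebyshev polynomial detects this difference.

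We may assume that $M$ is a block matroid and $B=\bar A$. For $r\le4$ we have $\ell(A,B)=r$ by \cite{Gabow,KZ}, so assume $r\ge5$. Put
\[
R=r(r+1),\qquad K=\frac{\|f\|^2}{|f(A)|^2}.
\]
Let $n$ be any nonnegative integer with $n<\ell(A,B)$. Let $T_n$ be the Chebyshev polynomial of degree $n$, so that $T_n(\cos\theta)=\cos n\theta$ and $T_n(\cosh\theta)=\cosh n\theta$, and define
\[
q(x)=1+T_n\Bigl(\frac{R+2-2x}{R-2}\Bigr).
\]
The argument of $T_n$ lies in $[-1,1]$ for $x\in[2,R]$, and is at least 1 for $x\in[0,2]$. Thus $q\ge0$ on $[0,R]$ and $q\le2$ on $[2,R]$.

Let $\delta_A,\delta_B\in\Hs$ be the indicator functions of the vertices $A$ and $B$, and put
\[
u_+=\delta_A+(-1)^r\delta_B,\qquad u_-=\delta_A-(-1)^r\delta_B.
\]
Then $u_+$ is even, $u_-$ is odd, and both have squared norm 2.

\begin{claim}\label{claim:1}
$\langle q(L)u_+,u_+\rangle=\langle q(L)u_-,u_-\rangle$.
\end{claim}
\begin{proof}[Proof of Claim~\ref{claim:1}]
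\renewcommand{\qedsymbol}{}
The nonzero entries of $L$ lie on the diagonal and on the edges of $G$. No path of length at most $n$ joins $A$ to $B$, so the $(A,B)$ and $(B,A)$ entries of $L^j$ vanish for all $j\le n$. Hence both sides equal $\langle q(L)\delta_A,\delta_A\rangle+\langle q(L)\delta_B,\delta_B\rangle$.
\end{proof}

\begin{claim}\label{claim:2}
$\langle q(L)u_-,u_-\rangle\le4$.
\end{claim}
\begin{proof}[Proof of Claim~\ref{claim:2}]
\renewcommand{\qedsymbol}{}
By Proposition~\ref{prop:spec}(ii), $u_-$ is a sum of orthogonal eigenvectors of $L$ with eigenvalues in $[2,R]$. On this interval $q\le2$, and $\|u_-\|^2=2$.
\end{proof}

\begin{claim}\label{claim:3}
$\langle q(L)u_+,u_+\rangle\ge4q(0)/K$.
\end{claim}
\begin{proof}[Proof of Claim~\ref{claim:3}]
\renewcommand{\qedsymbol}{}
By Proposition~\ref{prop:f}, $L$ has an orthonormal eigenbasis that contains $f/\|f\|$, with eigenvalue 0. Expand $u_+$ in this basis. By Proposition~\ref{prop:spec}(i), $q$ is nonnegative at every eigenvalue, so
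\[
\langle q(L)u_+,u_+\rangle\ge q(0)\,\frac{|\langle f,u_+\rangle|^2}{\|f\|^2}.
\]
Since $f$ is even, $\langle f,u_+\rangle=f(A)+(-1)^rf(B)=2f(A)$, which proves the claim.
\end{proof}

The three claims give $q(0)\le K$. Define $\theta>0$ by $\cosh\theta=(R+2)/(R-2)$. Then $q(0)=1+\cosh n\theta\ge\frac12e^{n\theta}$, so $n\theta\le\ln(2K)$. Moreover,
\[
\tanh^2\frac\theta2=\frac{\cosh\theta-1}{\cosh\theta+1}=\frac2R,
\qquad\text{whence}\qquad
\theta\ge2\sqrt{\frac2R}\ge\frac{4\sqrt2}{2r+1}.
\]
As $n$ was an arbitrary nonnegative integer below $\ell(A,B)$, it follows that
\begin{equation}\label{eq:K}
\ell(A,B)\le1+\frac{2r+1}{4\sqrt2}\,\ln(2K).
\end{equation}

Finally, write $\kappa=\kappa(A,B)$. Then $2K\le2\binom{2r}{r}\kappa^2\le4^r\kappa^2$. Using $\ln2/(2\sqrt2)<1/4$ and $(2r+1)/(2\sqrt2)\le r$, we obtain from (\ref{eq:K})
\[
\ell(A,B)\le1+\frac{r(2r+1)}{4}+r\ln\kappa
=\binom{r+1}{2}+\Bigl(1-\frac r4\Bigr)+r\ln\kappa .
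\]
The middle term on the right is negative, and the theorem follows.
\end{proof}

For block matroids, the cyclic ordering conjecture of Kajitani, Ueno and Miyano~\cite{KUM} asserts that \emph{some} partition into two bases has $\ell(A,B)=r$. A quadratic version holds in characteristic zero, whatever the size of the entries.

\begin{cor}\label{cor:some}
If a block matroid is representable over a field of characteristic zero, then its ground set has a partition into bases $A$ and $B$ with $\ell(A,B)\le\binom{r+1}{2}$.
\end{cor}
\begin{proof}
The entries of a representing matrix generate a field that embeds in $\C$, so the matroid is represented by vectors in $\C^r$. Choose the partition that maximizes $\bigl|[A][B]\bigr|$. Then $\kappa(A,B)=1$.
\end{proof}

\section{The case of an explicitly given matrix}\label{sec4}
To apply Theorem~\ref{thm:kappa} to every pair of bases, one needs an upper bound on all determinants and a lower bound on $\bigl|[A][B]\bigr|$. Both are available when the entries are integral in the following broad sense.

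\begin{defn}
Let $\zeta\in\C$ be a root of unity, let $t_1,\dots,t_m$ be indeterminates, where $m\ge0$, and put $\Lambda=\Z[\zeta][t_1^{\pm1},\dots,t_m^{\pm1}]$. A \emph{term} is an element of the form $\pm\zeta^it_1^{\alpha_1}\cdots t_m^{\alpha_m}$. The \emph{size} of a vector over $\Lambda$ is the least total number of terms needed to write each of its entries as a sum of terms.
\end{defn}

For $\zeta=1$ and $m=0$ we have $\Lambda=\Z$, and the size of a vector is the sum of the absolute values of its entries. So (\ref{eq:main}) is a special case of the next theorem.

\begin{thm}\label{thm:main}
Let $M$ be represented, over the field of fractions of $\Lambda$, by a matrix whose entries lie in $\Lambda$ and whose columns have size at most $h$, where $h\ge1$. Then any two bases $A$ and $B$ satisfy
\[
\ell(A,B)\le\binom{r+1}{2}+2r^2\ln h .
\]
\end{thm}
\begin{proof}
Keep $r$ linearly independent rows of the matrix and discard the others. This changes neither the matroid nor the bound on the sizes. The product $P=[A][B]$ is a nonzero Laurent polynomial. Let $c\in\Z[\zeta]$ be one of its nonzero coefficients. The product of the Galois conjugates of $c$ is a nonzero integer, so some automorphism $\sigma$ of $\Q(\zeta)$ satisfies $|\sigma(c)|\ge1$. Let $P^\sigma$ be obtained by applying $\sigma$ to the coefficients of $P$. By Parseval's identity, the mean of $|P^\sigma|^2$ over the torus $|t_1|=\dots=|t_m|=1$ is at least $|\sigma(c)|^2$. Hence $|P^\sigma(z)|\ge1$ at some point $z$ of this torus.

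Applying $\sigma$ and substituting $z$ is a ring homomorphism $\Lambda\to\C$ that sends every term to a number of modulus 1. It turns the matrix into a complex matrix whose columns have Euclidean norm at most $h$. Let $M'$ be the matroid of this matrix. The sets $A$ and $B$ are bases of $M'$, and every basis of $M'$ is a basis of $M$. So a full serial symmetric exchange for $(A,B)$ in $M'$ is also one in $M$.

In the complex matrix $\bigl|[A][B]\bigr|\ge1$, while every $r\times r$ minor has modulus at most $h^r$ by Hadamard's inequality. Thus $\kappa(A,B)\le h^{2r}$, and the result follows from Theorem~\ref{thm:kappa}.
\end{proof}

Recall that a \emph{sixth-root-of-unity matroid} is one represented by a complex matrix whose nonzero subdeterminants are sixth roots of unity. Every near-regular matroid is of this kind. A \emph{dyadic matroid} is one represented by a rational matrix whose nonzero subdeterminants have the form $\pm2^i$, $i\in\Z$. For these classes see Whittle~\cite{Whittle}. A \emph{frame matroid over a field} $\mathbb K$ is one represented by a matrix over $\mathbb K$ with at most two nonzero entries in each column.

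\begin{cor}\label{cor:classes}
Let $A$ and $B$ be bases of a matroid $M$ of rank $r$.
\begin{enumerate}[\upshape(i)]
\item If $M$ is a sixth-root-of-unity matroid, then $\ell(A,B)\le\binom{r+1}{2}$.
\item If $M$ is a frame matroid over a field of any characteristic, then $\ell(A,B)\le2r^2$.
\item If $M$ is the generic $d$-dimensional rigidity matroid of a graph, then $\ell(A,B)\le\binom{r+1}{2}+2r^2\ln(4d)$.
\item Let $M$ be the algebraic matroid over $\Q$ of a family of integer polynomials. If each of them has degree at most $d$, and coefficients whose absolute values add up to at most $s$, where $d,s\ge1$, then $\ell(A,B)\le\binom{r+1}{2}+2r^2\ln(ds)$.
\item If $M$ is dyadic, then $\ell(A,B)\le4r^3$.
\end{enumerate}
\end{cor}
\begin{proof}
(i) Keep $r$ independent rows of the matrix. Then $\kappa(A,B)=1$, and Theorem~\ref{thm:kappa} applies.

(ii) Scale each nonzero column to the form $\mathbf e_u$ or $\mathbf e_u-\gamma\,\mathbf e_v$, where $\mathbf e_u$ and $\mathbf e_v$ are distinct unit vectors and $\gamma\ne0$. View these columns as half-edges and as edges with gain $\gamma$. The matroid is determined by the underlying graph together with the list of cycles of total gain 1 (see \cite{Zas} or \cite[Section~6.10]{Oxley}). The gains generate a finitely generated subgroup of $\mathbb K^*$, and the torsion part of such a group is cyclic. So this group is isomorphic to the group generated by a root of unity $\zeta$ and indeterminates $t_1,\dots,t_m$. Replacing each gain by its image gives a representation of $M$ over $\Lambda$ with $h=2$. For $r\ge5$ we have $\binom{r+1}{2}+2r^2\ln2\le2r^2$, and for $r\le4$ we have $\ell(A,B)\le r$.

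(iii) The vector of an edge $uv$ in the rigidity matrix has $2d$ nonzero entries, each a difference of two indeterminates. So $h=4d$.

(iv) By the Jacobian criterion, $M$ is represented by the gradients of the polynomials. Each gradient has size at most $ds$.

(v) Keep $r$ independent rows, and let $X$ be the matrix that expresses the columns of $B$ in terms of those of $A$. Its subdeterminants are, up to sign, quotients of $r\times r$ minors of the original matrix, so the nonzero ones have the form $\pm2^i$. Let $H$ be the bipartite graph on the rows and columns of $X$ whose edges are the nonzero entries. Scale rows and columns by powers of 2 so that the entries on a maximal forest of $H$ become $\pm1$.

Define the \emph{imbalance} of a cycle of $H$ as the absolute value of the alternating sum of $\log_2|X_{ab}|$ along it. The submatrix of a chordless cycle has determinant $\pm2^i\pm2^j$, where $|i-j|$ is the imbalance. This determinant is zero or, up to sign, a power of 2, which forces $|i-j|\le1$. A chord splits a cycle of length $2n$ into cycles of lengths $2n_1$ and $2n_2$ with $n_1+n_2=n+1$, and its imbalance is at most the sum of theirs. By induction, a cycle of length $2n$ has imbalance at most $n-1$.

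Applying this to the fundamental cycles of the forest shows that every nonzero entry of $X$ is $\pm2^i$ with $|i|\le r-1$. Hence $[\,I\mid2^{r-1}X\,]$ is an integer matrix with columns of size at most $h=r4^{r-1}$. It represents the block matroid associated with $(A,B)$, and $\binom{r+1}{2}+2r^2\ln h\le4r^3$.
\end{proof}

\section{The case of an arbitrary matroid}\label{sec5}
Without a representation we can still move polynomially many elements. Kotlar~\cite{Kotlar} obtained three consecutive exchanges with the help of \emph{correcting exchanges}, which return an element to its original basis in order to make further progress possible. We show that one such correction per step suffices until about $\sqrt r$ elements have been moved.

Let $(A',B')$ be a partition of a block matroid into two bases. Then $B'$ is also a basis of $M^*$, and for $a\in A'$ we write $C^*(a,B')$ for the unique cocircuit in $B'+a$. Elements $a\in A'$ and $b\in B'$ are exchangeable exactly when $b\in C(a,B')\cap C^*(a,B')$. We use the following fact from \cite[Section~2]{Kotlar}, both in $M$ and in $M^*$.

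\begin{lem}\label{lem:pivot}
Let $B$ be a basis, let $x$ and $y$ be distinct elements outside $B$, and let $c\in C(x,B)\cap C(y,B)$. Then every element that lies in exactly one of $C(x,B)$ and $C(y,B)$ lies in $C(y,B-c+x)$.
\end{lem}

\begin{thm}\label{thm:sqrt}
Let $A$ and $B$ be disjoint bases of a matroid of rank $r$, and let $k$ be an integer with $1\le k\le\sqrt r$. Then some serial symmetric exchange of length at most $2k-1$ takes $(A,B)$ to a pair $(A',B')$ with $|A\setminus A'|=k$.
\end{thm}
\begin{proof}
Restrict the matroid to $A\cup B$. One exchange gives $|A\setminus A'|=1$. So it is enough to show that if $|A\setminus A'|=j$ and $1\le j\le k-1$, then at most two further exchanges raise $|A\setminus A'|$ to $j+1$.

Put $F=B\cap B'$, so that $|F|=r-j$. If some element of $A\cap A'$ is exchangeable with an element of $F$, then one exchange suffices. Assume that this is not the case. Then each of the $r-j$ elements of $A\cap A'$ is exchangeable with one of the $j$ elements of $A\cap B'$. Since $r\ge(j+1)^2$, we have $r-j>j^2$. Hence some $c\in A\cap B'$ is exchangeable with every element of a set $N\subseteq A\cap A'$ of size $j+1$.

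The set $F\cup N$ has $r+1$ elements, so it contains a circuit $C$. As $F$ is independent, we can choose $a'\in C\cap N$. A circuit and a cocircuit never have exactly one common element, and $C^*(a',B')\subseteq B'+a'$. Therefore there is an element
\[
b\in C\cap F\cap C^*(a',B').
\]
Furthermore, $b\in C(a,B')$ for some $a\in C\cap N$. Otherwise $B'-b$ would span all of $C-b$, and hence also $b$, which is impossible.

By assumption, neither $a$ nor $a'$ is exchangeable with $b$. So $b\notin C^*(a,B')$ and $b\notin C(a',B')$, and in particular $a\ne a'$. Now exchange $a$ with $c$, and put $B''=B'-c+a$. Since $a$ and $c$ both belong to $A$, this does not change $|A\setminus A'|$. The element $c$ lies in the circuits and in the cocircuits of both $a$ and $a'$ with respect to $B'$. Lemma~\ref{lem:pivot}, applied in $M$ and in $M^*$, gives
\[
b\in C(a',B'')\cap C^*(a',B'').
\]
Thus $a'$ and $b$ are now exchangeable, and exchanging them raises $|A\setminus A'|$ to $j+1$.
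\end{proof}

\begin{rem}\label{rem:binary}
The proof of Theorem~\ref{thm:kappa} uses the representation only to supply a function $f\in\Hs$ with $Df=0$ and $f(A)\ne0$. Such a function need not exist in a binary matroid. Let $A=\{a_1,\dots,a_4\}$ be a basis of $GF(2)^4$, and let $B$ consist of $b_i=a_i+a_4$ for $i\le3$ and $b_4=a_1+a_2+a_3$. The exchangeable pairs are $(a_i,b_4)$ and $(a_4,b_i)$ for $i\le3$. Suppose that $g\in\Hs$ and $Dg=0$. Evaluating $Dg$ at $A-a_i$ gives $g(A-a_i+b_4)=-g(A)$ for $i\le3$. Evaluating it at $B-b_4$, and using that $g$ is even, gives $g(A)-3g(A)=0$. Hence $g(A)=0$. A polynomial bound on $\ell$ for all binary matroids will therefore require a further idea.
\end{rem}

\end{document}
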